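\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\calM}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}

\title{The Weierstrass equation presents $\Mbar_{1,2}$ as a weighted blow-up}
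\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Inchiostro's theorem that, over any scheme where $6$ is invertible, $\Mbar_{1,2}$ is a weighted blow-up of $\calP(2,3,4)$: both stacks are the same torus quotient of the hypersurface $y^2=x^3+axu^4+bu^6$. From this presentation we recover the Brauer group of $\Mbar_{1,2}$ and the integral Chow rings of $\Mbar_{1,2}$ and $\calM_{1,2}$.
\end{abstract}
\maketitle

\section{Introduction}
Few moduli stacks of stable curves can be written down by equations, and those that can are the ones whose integral invariants are easiest to reach. The first example of positive genus is $\Mbar_{1,1}$, which away from the primes $2$ and $3$ is the weighted projective stack $\calP(4,6)$.

This paper concerns the next example. Massarenti \cite{Mas14} described the coarse space of $\Mbar_{1,2}$ as a weighted blow-up, and Inchiostro proved the corresponding statement for the stack. Our purpose is to give a simpler proof of that result.

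\begin{theorem}[{\cite[Theorem 1.1]{Inc22}}]\label{thm:main}
For every scheme $S$ on which $6$ is invertible, $\Mbar_{1,2;S}$ is isomorphic to the weighted blow-up of $\calP(2,3,4)_S$, with weights $4$ and $6$, along the section $z=[1:1:0]$.
\end{theorem}

The idea is the following. Give $\calP(2,3,4)$ coordinates $x,y,w$. The section $z$ is cut out by $w$ and $y^2-x^3-xw$. To blow it up with weights $4$ and $6$, one introduces variables $a,b,u$ with
\[
w=u^4a,\qquad y^2-x^3-xw=u^6b.
\]
Eliminating $w$ leaves
\[
y^2=x^3+axu^4+bu^6.
\]
This is the Weierstrass equation, homogenized with weights $2,3,1$ on $x,y,u$. So it defines the universal curve over $\Mbar_{1,1}$, which is $\Mbar_{1,2}$. Section \ref{sec:blowup} makes this precise with two coordinate computations, valid over any $S$. The only inputs are the Weierstrass normal form and Knudsen's description of the universal curve, both of which are also used in \cite{Inc22}.

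The same presentation gives short proofs of the applications in \cite{Inc22}.

\begin{theorem}[{\cite[Theorem 1.2]{Inc22}}]\label{thm:applications}
Let $S$ be a scheme on which $6$ is invertible.
\begin{enumerate}
\item Pull-back gives an isomorphism of cohomological Brauer groups $\Br'(S)\cong\Br'(\Mbar_{1,2;S})$.
\item Over a field, $A^*(\Mbar_{1,2})=\bZ[h,e]/(he,\,24h^2+24e^2)$.
\item Over a field, $A^*(\calM_{1,2})=\bZ[t]/(12t)$.
\item The restriction from the ring in \textup{(2)} to the ring in \textup{(3)} is given by $h\mapsto t$ and $e\mapsto 0$.
\end{enumerate}
\end{theorem}

\subsection{Background on earlier proofs}
The coordinates on $\calP(2,3,4)$ and the center of the blow-up are taken from \cite{Inc22}. The proof given there shows that the blow-up is proper and is a family of genus one curves over $\calP(4,6)$. It then shows that the classifying map of this family is an isomorphism, using automorphism groups, Zariski's main theorem and miracle flatness. Here none of these steps is needed, because the isomorphism is written down.

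Arena, Di Lorenzo, Inchiostro, Mathur, Obinna and Pernice \cite{ADIMOP} proved a criterion for weighted blow-downs, based on Artin's contraction theorem. They deduced that, over an algebraically closed field, $\Mbar_{1,n}$ is a weighted blow-up of the stack of pseudostable curves. Battistella and Di Lorenzo \cite{BDL25} recover Theorem \ref{thm:main} over a field from this criterion and the normal forms of Lekili and Polishchuk \cite{LP19}. These works treat more markings, while we only consider $n=2$.

The ingredients of our argument are well known. The sextic model of an elliptic curve in $\bP(1,2,3)$ is classical, see for instance \cite{VZB}. The presentation of a weighted blow-up with an exceptional variable $u$ is that of Quek and Rydh \cite{QR} and W{\l}odarczyk \cite{Wlo}. Reading a quotient by a rank two torus in two ways is familiar from the two-ray game of birational geometry. What we add is the remark that, for this blow-up, the two presentations coincide.

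The ring $A^*(\Mbar_{1,2})$ was also computed by Di Lorenzo, Pernice and Vistoli \cite{DLPV}, and Arena and Obinna \cite{AO} give a general formula for Chow rings of weighted blow-ups. The ideas we borrow for Theorem \ref{thm:applications} are indicated in Sections \ref{sec:brauer} and \ref{sec:chow}.

\subsection{Conventions}
All schemes and stacks are over $S$, which we usually omit from the notation. We write $\calP(d_0,\dots,d_n)=[(\bA^{n+1}\smallsetminus 0)/\Gm]$, so that a coordinate of weight $d$ is a section of $\calO(d)$. A condition such as $(a,b)\neq0$ denotes the open complement of $V(a,b)$. Cohomology is \'etale, and $\Br'=\oH^2(-,\Gm)_{\mathrm{tors}}$.

If $\Gm$ acts on a scheme $N$ and $\varphi$ is an invertible function of weight one, then the action map $\Gm\times\{\varphi=1\}\to N$ is an isomorphism. We call $\{\varphi=1\}\cong[N/\Gm]$ the \emph{slice} of $\varphi$.

\section{$\Mbar_{1,2}$ as a weighted blow-up}\label{sec:blowup}

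\subsection{The universal curve over $\calP(4,6)$}
Consider the family of cubics
\[
C=\{Y^2Z=X^3+aXZ^2+bZ^3\}\subset\bP^2\times(\bA^2_{a,b}\smallsetminus0),
\]
with the section $[0:1:0]$ and the action
\begin{equation}\label{eq:actionC}
\lambda\cdot([X:Y:Z],a,b)=([\lambda^2X:\lambda^3Y:Z],\lambda^4a,\lambda^6b).
\end{equation}
We use two classical facts.
\begin{itemize}
\item \emph{Weierstrass normal form} (\cite[\S\S1--2]{Del75}, see also \cite[\S5.4]{EG98}). When $6$ is invertible, every stable one-pointed curve of genus one is, locally on the base, a pull-back of $C$. The isomorphisms between two such pull-backs are exactly the substitutions \eqref{eq:actionC}. That is, $\Mbar_{1,1}\cong\calP(4,6)$, with universal curve $[C/\Gm]$.
\item \emph{Knudsen's theorem} \cite[\S2]{Knu83}. The forgetful map $\Mbar_{1,2}\to\Mbar_{1,1}$ is the universal curve. The open substack $\calM_{1,2}$ is the complement of the section and of the singular fibers.
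\end{itemize}
Together they give
\begin{equation}\label{eq:classical}
\Mbar_{1,2}\cong[C/\Gm].
\end{equation}

\subsection{The weighted blow-up of $\calP(2,3,4)$}
Let $\Gm$ act on $\bA^3_{a,b,u}$ with weights $(4,6,-1)$. The blow-up of the origin of $\bA^2$ with weights $4$ and $6$ is
\[
B=[\{(a,b)\neq0\}/\Gm]\longrightarrow\bA^2,\qquad(a,b,u)\mapsto(u^4a,u^6b).
\]
It is an isomorphism away from the origin, and its exceptional divisor is $\{u=0\}$.

Let $\calP=\calP(2,3,4)$, with coordinates $x,y,w$, and put
\[
g=y^2-x^3-xw,\qquad\calZ=\{w=g=0\}\subset\calP,\qquad V=\{xy\neq0\}\subset\calP.
\]
On $\calZ$ we have $y^2=x^3$ and $(x,y)\neq0$, so $\calZ\subset V$. Since $y/x$ is invertible of weight one where $xy\neq0$, the stack $V$ is a scheme, namely the spectrum of the ring of invariants $\calO_S[(y^2/x^3)^{\pm1},w/x^2]$. Thus the functions
\[
\xi=\frac{w}{x^2},\qquad\eta=\frac{g}{x^3}=\frac{y^2}{x^3}-1-\xi
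\]
identify $V$ with $\{1+\xi+\eta\neq0\}\subset\bA^2$, and $\calZ$ with the origin. In particular, $\calZ$ is the image of the section $z=[1:1:0]$.

\begin{definition}\label{def:blowup}
The \emph{weighted blow-up of $\calP$ along $z$ with weights $4$ and $6$} is the stack over $\calP$ obtained by gluing $V\times_{\bA^2}B$ and $\calP\smallsetminus\calZ$ along $V\smallsetminus\calZ$.
\end{definition}

This is the blow-up of \cite[\S2]{Inc22}. See \cite[\S2]{ADIMOP} for the equivalent description by Rees algebras.

\subsection{The isomorphism with $\Mbar_{1,2}$}
Consider the scheme
\[
Q=\{\,y^2=x^3+axu^4+bu^6,\quad(x,y,u)\neq0,\quad(a,b)\neq0\,\}\subset\bA^5,
\]
on which $T=\Gm^2$ acts by
\[
(\mu,\lambda)\cdot(x,y,u,a,b)=(\mu^2x,\ \mu^3y,\ \mu\lambda^{-1}u,\ \lambda^4a,\ \lambda^6b).
\]
By \eqref{eq:classical}, Theorem \ref{thm:main} follows from the next two propositions.

\begin{prop}\label{prop:blowup}
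The stack $[Q/T]$ is the weighted blow-up of $\calP$ along $z$ with weights $4$ and $6$.
\end{prop}
\begin{proof}
Put $w=u^4a$, so that the equation of $Q$ reads $g=u^6b$. At a solution with $(a,b)\neq0$ and $x=y=0$ we have $u^6b=0$, so $w$ vanishes if and only if $u$ does. Hence the conditions $(x,y,u)\neq0$ and $(x,y,w)\neq0$ are equivalent, and
\[
Q=\{\,w=u^4a,\quad g=u^6b,\quad(x,y,w)\neq0,\quad(a,b)\neq0\,\}\subset\bA^6.
\]
The torus acts on $(x,y,w)$ through $\mu$, with weights $(2,3,4)$. This defines a map $f\colon[Q/T]\to\calP$.

Where $(w,g)\neq0$, the equations say that $u$ is invertible and determine $a$ and $b$. This part of $Q$ is therefore $\{(w,g)\neq0\}\times\Gm$, with the subgroup $\{\mu=1\}$ acting simply transitively on the second factor. So $f$ is an isomorphism over $\calP\smallsetminus\calZ$.

Where $xy\neq0$, put $a'=a/x^2$, $b'=b/x^3$ and $\nu=\lambda/\mu$. The equations become $\xi=u^4a'$ and $\eta=u^6b'$. The action becomes the product of $\mu$, acting on $(x,y,w)$ with weights $(2,3,4)$, and $\nu$, acting on $(a',b',u)$ with weights $(4,6,-1)$. So $f^{-1}(V)\cong V\times_{\bA^2}B$ over $V$, as Definition \ref{def:blowup} requires.
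\end{proof}

\begin{prop}\label{prop:curve}
The map $q\colon Q\to C$ given by $(x,y,u,a,b)\mapsto([xu:y:u^3],a,b)$ induces an isomorphism $[Q/T]\cong[C/\Gm]$.
\end{prop}
\begin{proof}
On $Q$, if $u=0$ then $y\neq0$, and the equation of $Q$ multiplied by $u^3$ is the equation of $C$. So $q$ is well defined. It is equivariant for the homomorphism $(\mu,\lambda)\mapsto\lambda$. It remains to show that $q$ is a torsor under the kernel $\{\lambda=1\}$, which acts on $(x,y,u)$ with weights $(2,3,1)$. We check this on two charts of $C$.

The preimage of $\{Z\neq0\}$ is $\{u\neq0\}$. The slice $\{u=1\}$ is the affine curve $y^2=x^3+ax+b$, which $q$ maps isomorphically onto $\{Z\neq0\}$.

The remaining points of $C$ lie on the section $[0:1:0]$. On $\{Y\neq0\}$ put $r=X/Y$, $s=Z/Y$ and $v=1-ars-bs^2$, so that the equation of $C$ is $sv=r^3$. The open set $C'=\{Y\neq0,\ v\neq0\}$ contains the section. We have
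\[
q^*v=\frac{y^2-axu^4-bu^6}{y^2}=\frac{x^3}{y^2},
\]
so $q^{-1}(C')=\{xy\neq0\}$. There $y/x$ is invertible of weight one, with slice $\{x=y\}$. On this slice $q$ is given by $r=u$ and $s=u^3/x$, and $q^*v=x$. Its inverse is $(x,y,u)=(v,v,r)$. Indeed, using $r^3=sv$, we find
\[
v^2-v^3-avr^4-br^6=v^2(1-v-ars-bs^2)=0\qquad\text{and}\qquad[vr:v:r^3]=[r:1:s].
\]
So $q$ maps this slice isomorphically onto $C'$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{observation}\label{obs:notation}
From now on we write $\calM=\Mbar_{1,2}=[Q/T]$. The forgetful map $\pi\colon\calM\to\calP(4,6)$ is given by $(a,b)$. The second chart above shows that the exceptional divisor $E=\{u=0\}$ is the section $r=s=0$ of $\pi$. We write $\calU=\calM\smallsetminus E\cong\calP\smallsetminus\calZ$. Since $4w^3+27g^2=u^{12}(4a^3+27b^2)$, we have
\[
\calM_{1,2}=\{4w^3+27g^2\neq0\}\subset\calP.
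\]
\end{observation}

\section{The Brauer group of $\Mbar_{1,2}$}\label{sec:brauer}
In this section we prove Theorem \ref{thm:applications}(1). As in \cite{Shin} and \cite{Inc22}, we combine a Leray spectral sequence with the deformation theory of gerbes. We apply it directly to the smooth and proper structure map $p\colon\calM\to S$. We use the following results.
\begin{enumerate}
\item[(a)] For a regular noetherian Deligne--Mumford stack, $\oH^2(-,\Gm)$ is torsion, and restriction to a dense open substack is injective on it \cite[Proposition 2.5]{AM20}.
\item[(b)] Removing a closed point from a smooth surface over a field does not change $\oH^2(-,\Gm)$ \cite[Th\'eor\`eme 6.1]{Gro68}.
\item[(c)] Over an algebraically closed field, a weighted projective stack $\calP(d_0,d_1,d_2)$ has $\Br'=0$ \cite{Shin}.
\item[(d)] Let $\mathcal X\to S$ be a proper, flat and finitely presented algebraic stack, and let $\mathcal G\to\mathcal X$ be a morphism of algebraic stacks. Assume that $\mathcal G\to S$ is locally of finite presentation and quasi-separated, with affine stabilizers. Then the stack of sections $S'\mapsto\operatorname{Hom}_{\mathcal X}(\mathcal X_{S'},\mathcal G)$ is algebraic and locally of finite presentation over $S$ \cite[Theorem 1.3]{HR19}.
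\end{enumerate}

\medskip\noindent\textbf{Step 1.} \emph{If $S=\Spec A$ and $J$ is an $A$-module, then $\oH^0(\calM,p^*J)=J$ and $\oH^n(\calM,p^*J)=0$ for $n>0$.}

The scheme $Q$ is finite over $(\bA^2_{x,u}\smallsetminus0)\times(\bA^2_{a,b}\smallsetminus0)$, and $\calO_Q$ is free over it with basis $1,y$. By the usual \v Cech computation, $\oH^*(Q,\calO_Q\otimes J)$ is a sum of copies of $J$ indexed by the monomials
\[
y^\epsilon x^iu^ja^kb^l,\qquad\epsilon\in\{0,1\},
\]
where each of the pairs $(i,j)$ and $(k,l)$ consists of two nonnegative or of two negative integers. The cohomology of $\calM$ is the $T$-invariant part, defined by $3\epsilon+2i+j=0$ and $4k+6l=j$. If $i,j\geq0$, this forces all exponents to vanish. If $i,j<0$, the first equation forces $j=-1$, and the second is then impossible by parity. Only the monomial $1$ survives, and it lies in $\oH^0$.

\medskip\noindent\textbf{Step 2.} \emph{Over an algebraically closed field, $\Pic(\calM)$ is free with basis $f^*\calO(1)$ and $\calO(E)$, and $\oH^2(\calM,\Gm)=0$.}

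The stack $\calU$ is the quotient by $\Gm$ of the complement of a curve in $\bA^3$. So its units are constant, and $\Pic(\calU)$ is freely generated by $\calO(1)$. As $\calM$ is regular and $E$ is integral, the sequence $0\to\bZ E\to\Pic(\calM)\to\Pic(\calU)\to0$ is exact, which proves the first claim.

By (b) and the Mayer--Vietoris sequence for $\calP=\calU\cup V$, every class in $\oH^2(\calU,\Gm)$ extends to $\calP$. But $\oH^2(\calP,\Gm)=0$ by (a) and (c). Hence $\oH^2(\calU,\Gm)=0$, and $\oH^2(\calM,\Gm)=0$ by (a).

\medskip\noindent\textbf{Step 3.} \emph{Let $n\in\{1,2\}$. A class in $\oH^n(\calM,\Gm)$ that vanishes on the fiber over a geometric point $\bar s$ of $S$ vanishes over an \'etale neighborhood of $\bar s$.}

Represent the class by a $\Gm$-torsor or a $\Gm$-gerbe $\mathcal G\to\calM$. By (d), its stack of sections $\mathcal T$ is algebraic and locally of finite presentation over $S$. Let $A'\to A$ be a square-zero extension of rings over $S$, with kernel $J$. Since $p$ is flat, there is an exact sequence
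\[
0\to p^*J\to\calO^\times_{\calM_{A'}}\to\calO^\times_{\calM_A}\to0.
\]
So the obstruction to lifting a section of $\mathcal G$ from $\calM_A$ to $\calM_{A'}$ lies in $\oH^n(\calM_A,p^*J)$, which is zero by Step 1. Thus $\mathcal T\to S$ is smooth. Its image contains $\bar s$, so it has a section over an \'etale neighborhood of $\bar s$.

\medskip\noindent\textbf{Step 4.} \emph{The map $p^*\colon\Br'(S)\to\Br'(\calM)$ is an isomorphism.}

Step 1 gives $p_*\Gm=\Gm$. Step 3, applied over the \'etale neighborhoods of $\bar s$, shows that $(R^np_*\Gm)_{\bar s}\to\oH^n(\calM_{\bar s},\Gm)$ is injective for $n=1,2$. By Step 2, it follows that $R^2p_*\Gm=0$, and that $f^*\calO(1)$ and $\calO(E)$ give an isomorphism $\bZ^2\cong R^1p_*\Gm$. The Leray spectral sequence now gives an exact sequence
\[
\oH^2(S,\Gm)\xrightarrow{p^*}\oH^2(\calM,\Gm)\to\oH^1(S,\bZ^2).
\]
The first map is split injective, since $(x,y,u,a,b)=(1,1,0,1,0)$ is a section of $p$. The last group is torsion-free, since $\oH^0(S,\bZ)\to\oH^0(S,\bZ/m)$ is surjective for every $m$. So $p^*$ is an isomorphism on torsion subgroups.\qed

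\section{Chow rings of $\Mbar_{1,2}$ and $\calM_{1,2}$}\label{sec:chow}
In this section $S=\Spec k$ for a field $k$, and we prove the rest of Theorem \ref{thm:applications}.

\subsection{Preliminaries}
We use the basic properties of equivariant Chow rings from \cite{EG98}: excision, homotopy invariance, the projection formula, and $A^*(B\Gm)=\bZ[t]$. The origin of $[\bA^{n+1}/\Gm]$ is the transverse intersection of the coordinate hyperplanes. Excising it gives
\begin{equation}\label{eq:chowP}
A^*(\calP(d_0,\dots,d_n))=\bZ[t]/(d_0\cdots d_n\,t^{n+1}),\qquad t=c_1(\calO(1)).
\end{equation}

\begin{lemma}\label{lem:U}
We have $A^*(\calU)=\bZ[t]/(24t^2)$.
\end{lemma}
\begin{proof}
The Chow group of $\calZ\cong\Spec k$ is generated by $[\calZ]$. As $\calZ$ is the transverse intersection of $\{w=0\}$ and $\{g=0\}$, its class in $A^*(\calP)=\bZ[t]/(24t^3)$ is $4t\cdot6t$. The claim follows by excision.
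\end{proof}

\subsection{Chow ring of $\Mbar_{1,2}$}
Put $h=c_1(f^*\calO(1))$, $\ell=c_1(\pi^*\calO(1))$ and $e=[E]$. The function $u$ has weight $(1,-1)$, so $e=h-\ell$. The map $f$ sends $E$ into $V$, where $y/x$ trivializes $\calO(1)$, so $he=0$.

Let $R=A^*(\calP(4,6))=\bZ[t]/(24t^2)$, and let $\iota\colon\calP(4,6)\cong E\hookrightarrow\calM$ be the section of $\pi$. As in \cite{Inc22}, the identity $\pi_*\iota_*=\mathrm{id}$ makes the excision sequence
\[
0\to R\xrightarrow{\iota_*}A^*(\calM)\to A^*(\calU)\to0
\]
exact on the left. The class $\ell=h-e$ restricts to $t$ on $\calU$. So, by Lemma \ref{lem:U}, $\pi^*$ followed by restriction is an isomorphism $R\to A^*(\calU)$. Moreover $\iota_*\gamma=e\cdot\pi^*\gamma$ for all $\gamma\in R$. Hence $A^*(\calM)$ is a free $R$-module with basis $1,e$, and its product is determined by $e(e+\ell)=he=0$. Substituting $\ell=h-e$, we obtain
\[
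A^*(\Mbar_{1,2})=\bZ[\ell,e]/(e^2+e\ell,\ 24\ell^2)=\bZ[h,e]/(he,\ 24h^2+24e^2).
\]
This proves (2).

\subsection{Chow ring of $\calM_{1,2}$}
By Observation \ref{obs:notation}, $\calM_{1,2}$ is the locus in $\calP$ where a section of $\calO(12)$ is invertible. So restriction from $\calP$ gives a graded surjection $\bZ[t]/(12t)\to A^*(\calM_{1,2})$.

For injectivity we restrict to points with automorphisms, as Bishop does in \cite{Bis}. The substacks $\{x=w=0\}=\calP(3)$ and $\{x=y=0\}=\calP(4)$ lie in $\calM_{1,2}$, since $4w^3+27g^2$ restricts to $27y^4$ and $4w^3$ on them. By \eqref{eq:chowP}, for every $n\geq1$ the class $t^n$ has order $3$ on the first and order $4$ on the second. So it has order $12$ on $\calM_{1,2}$, which proves (3).

Finally, $\calM_{1,2}$ is disjoint from $E$, so $e$ restricts to $0$, while $h$ restricts to $t$ by definition. This proves (4).\qed

\end{document}
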